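# Principal values on Cantor sets via Dirichlet's test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cufí, Donaire, Mattila and Verdera proved that on a corner Cantor set with vanishing $\alpha$-density, the Cauchy or $\alpha$-Riesz integral of the natural measure has a principal value on a set of Hausdorff dimension at least $\alpha$. We give a short proof whose only outside tools are Dirichlet's test and the mass distribution principle. A further argument extends the theorem to all odd homogeneous $C^1$ kernels, which answers a question of the same authors.

## 1. Introduction

Fix $0<\alpha<d$ and ratios $\lambda_n$ with
$$\rho:=2^{-d/\alpha}\le\lambda_n\le\lambda<\tfrac12 .$$
Put $s_0=1$ and $s_n=\lambda_1\cdots\lambda_n$. Let $\mathcal D_0=\{[0,1]^d\}$. Obtain $\mathcal D_{n+1}$ by replacing each cube of $\mathcal D_n$ with its *children*, the $2^d$ closed corner cubes of side $s_{n+1}$. Let $K=\bigcap_n\bigcup_{Q\in\mathcal D_n}Q$, and let $\mu$ be the probability measure on $K$ with $\mu(Q)=2^{-dn}$ for $Q\in\mathcal D_n$. The densities
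$$a_n=2^{-dn}s_n^{-\alpha}=(\rho^n/s_n)^\alpha$$
satisfy $1=a_0\ge a_1\ge a_2\ge\cdots$. For a kernel $k$, the principal value at $x\in K$ is
$$\lim_{\varepsilon\to0}\int_{|x-y|>\varepsilon}k(x-y)\,d\mu(y).$$

**Theorem 1.** *Let $k(x)=x/|x|^{1+\alpha}$ and suppose $a_n\to0$. Then the set $E\subset K$ where the principal value exists has Hausdorff dimension $\dim E=\dim K\ge\alpha$.*

The Cauchy kernel $1/z$ is the complex conjugate of $z/|z|^2$, so it is covered by the case $d=2$, $\alpha=1$.

### Previous work

The bound $\dim E\ge\alpha$ is due to Cufí, Donaire, Mattila and Verdera [2, Theorems 1.1 and 1.2]. It solved a problem of Cufí, Ponce and Verdera [3, Open problem 5.5]. To my knowledge, the proof in [2] is the only earlier one.

That proof replaces the truncated integrals by a martingale and distinguishes whether $\sum a_n^2$ converges. In the divergent case it uses iterated stopping times, a geometric analysis of sectors, and a dimension lemma of Hungerford. To make the stopping times finite, it needs to know that the principal value fails to exist $\mu$-almost everywhere. For the Cauchy kernel this is taken from [3], where Menger curvature is used. For the Riesz kernels it is deduced from the non-homogeneous $T(1)$ theorem of Nazarov, Treil and Volberg and from capacity estimates of Mateu and Tolsa; see [2, Section 5].

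### What is new

The main contribution is the proof in Section 2, which needs none of these ingredients and treats all $d$ and $\alpha$ at once. We write the integral as $\sum a_jg_j(x)$. Since $a_j$ decreases to zero, it suffices to keep the *unweighted* sums $\sum_{j<n}g_j(x)$ *bounded*. We do this in blocks of fixed length. In each block we descend $N$ generations freely, up to one reflection, and then descend $L$ generations towards a suitable corner. As $L$ does not depend on $N$, almost no dimension is lost.

The construction gives two further results. Neither is needed for Theorem 1.

**Theorem 2.** *Theorem 1 holds for every odd $C^1$ kernel $k:\mathbb R^d\setminus\{0\}\to\mathbb R^q$ with $k(rx)=r^{-\alpha}k(x)$ for $r>0$.*

This includes the kernel $(z+\bar z)/z^2$, which is left open in the introduction of [2].

**Theorem 3.** *In Theorem 1, suppose also that $\sum a_n=\infty$. Then for each $z\in\mathbb R^d$ the principal value equals $z$ on a set of dimension $\dim K$.*

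Prescribed values are obtained in [2] under the stronger hypothesis $\sum a_n^2=\infty$.

### Sources of ideas

Truncation along cubes, estimates like (A) below, and the use of symmetries of cubes all appear in [2]. Balka, Héra and Kiss [1] use sign changes on blocks of fixed length, with the mass distribution principle, to study series $\sum\pm u_n$ of fixed vectors. Their theorem does not apply directly here: our terms depend on all later choices, and the resulting errors, of order $a_n$, need not be summable. Our reduction was suggested by the study of bounded Birkhoff sums in symbolic dynamics; see Fan and Schmeling [5] and Liu [6]. No result of these papers is used.

## 2. Proof of Theorem 1

We write $A\lesssim B$ for an inequality up to a constant independent of the points and generations involved. For $x\in K$, let $Q_n(x)$ be the cube of $\mathcal D_n$ containing $x$. With $\delta=1-2\lambda$,
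$$\text{distinct children of a cube of }\mathcal D_j\text{ are at distance at least }\delta s_j.\tag{1}$$
Define
$$g_j(x)=\frac1{a_j}\int_{Q_j(x)\setminus Q_{j+1}(x)}k(x-y)\,d\mu(y),\qquad G_{m,n}=\sum_{m\le j<n}g_j,\qquad G_n=G_{0,n}.$$

If $\delta s_n\le\varepsilon<\delta s_{n-1}$, then $|x-y|>\varepsilon$ for every $y\in K\setminus Q_n(x)$, by (1). Hence
$$\Big|\int_{|x-y|>\varepsilon}k(x-y)\,d\mu(y)-\sum_{j<n}a_jg_j(x)\Big|\lesssim\varepsilon^{-\alpha}\mu(Q_n(x))\lesssim a_n.\tag{2}$$
So the principal value exists wherever $\sum a_jg_j(x)$ converges. Since $a_j\downarrow0$, Dirichlet's test shows that this happens wherever $\sup_n|G_n(x)|<\infty$. Theorem 1 therefore follows from the next two lemmas.

**Lemma 1.** *There are $C>0$ and an integer $L\ge1$ with the following properties.*

**(A)** *We have $|g_j|\le C$. If $Q_n(x)=Q_n(x')$, then $|g_j(x)-g_j(x')|\le C2^{j-n}$ for $j<n$, and hence $|G_{m,n}(x)-G_{m,n}(x')|\le C$ for $m\le n$.*

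**(B)** *If $x'$ is the reflection of $x$ in the centre of $Q_n(x)$, then $g_j(x')=-g_j(x)$ for $j\ge n$.*

**(C)** *For every $n$, every $P\in\mathcal D_n$ and every vector $p$, there is $v\in K\cap P$ with*
$$\langle p,G_{n,n+L}(v)\rangle\le-3C|p|.$$

*Proof.* (A) Let $y\in K\cap Q_j(x)\setminus Q_{j+1}(x)$. The segment $[x,x']$ lies in $Q_{j+1}(x)$, so its distance from $y$ is at least $\delta s_j$. The bounds $|k(w)|\lesssim|w|^{-\alpha}$ and $|Dk(w)|\lesssim|w|^{-\alpha-1}$ give
$$|k(x-y)|\lesssim s_j^{-\alpha},\qquad |k(x-y)-k(x'-y)|\lesssim s_ns_j^{-\alpha-1}\le2^{j-n}s_j^{-\alpha}.$$
Integrate in $y$ and use $\mu(Q_j(x))s_j^{-\alpha}=a_j$.

(B) The reflection preserves the restriction of $\mu$ to $Q_n(x)$, and it maps $Q_j(x)$ to $Q_j(x')$ for $j\ge n$. It changes $x-y$ to $y-x$, and $k$ is odd.

(C) Let $v$ be a vertex of $P$ that minimises $\langle p,\cdot\rangle$ on $P$. Then $v\in K$, and
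$$\langle p,v-y\rangle=-\sum_{i=1}^d|p_i|\,|v_i-y_i|\le0\qquad(y\in P).$$
For $j\ge n$, the point $v$ is also a vertex of $Q_j(v)$. On the child of $Q_j(v)$ opposite to $v$ we have $|v_i-y_i|\ge s_j/2$ for every $i$. Keeping only the contribution of that child gives
$$\langle p,g_j(v)\rangle\le-\frac{2^{-d(j+1)}}{a_j}\cdot\frac{|p|\,s_j/2}{(\sqrt d\,s_j)^{1+\alpha}}=-c|p|,$$
where $c=2^{-d-1}d^{-(1+\alpha)/2}$. Take $L\ge3C/c$. ∎

**Lemma 2.** *Let $g_j$ be any functions from $K$ to a Euclidean space that satisfy* (A), (B) *and* (C). *Then*
$$\dim\{x\in K:\ \sup\nolimits_n|G_n(x)|<\infty\}=\dim K\ge\alpha.$$

*Proof.* Dividing the $g_j$ by $C$, assume $C=1$. Fix an integer $N\ge2$, and put $M=N+L$ and $H=M+1$.

*Selection.* We select cubes $Q\in\mathcal D_n$ for $n=0,M,2M,\dots$, each with a marked point $x_Q\in K\cap Q$ such that
$$|G_n(x_Q)|\le H^2.\tag{3}$$
Start with the unit cube and any marked point; here $G_0=0$.

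Suppose $Q\in\mathcal D_n$ has been selected, and put $p=G_n(x_Q)$. Reflection in the centre of $Q$ divides the cubes of $\mathcal D_{n+N}$ inside $Q$ into $2^{dN-1}$ pairs. By (B), we can choose from each pair a cube $P$ containing a point $u\in K$ with
$$\langle p,G_{n,n+N}(u)\rangle\le0.$$
Let $v\in K\cap P$ be the point given by (C) for $P$ and $p$. Select the cube $Q_{n+M}(v)$, with marked point $v$.

To check (3) for this cube, write
$$h:=G_{n+M}(v)-G_n(x_Q)=\big(G_n(v)-G_n(x_Q)\big)+G_{n,n+N}(v)+G_{n+N,n+M}(v).$$
By (A), the first term has norm at most $1$, and the second is within $1$ of $G_{n,n+N}(u)$. Property (C) applies to the third. Since also $|g_j|\le1$, we get
$$|h|\le H,\qquad\langle p,h\rangle\le|p|+|p|-3|p|=-|p|.\tag{4}$$
Therefore
$$|G_{n+M}(v)|^2=|p+h|^2\le|p|^2-2|p|+H^2\le H^4.\tag{5}$$
The last inequality holds because $0\le|p|\le H^2$, and the convex function $r^2-2r+H^2$ is at most $H^4$ at $r=0$ and at $r=H^2$. This proves (3).

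Let $F\subset K$ be the compact set of points that lie in a selected cube of each generation $0,M,2M,\dots$. By (3) and (A), we have $|G_n|\le H^2+1+M$ on $F$ for every $n$.

*Dimension.* Put $\theta=(dN-1)/(dM)$. Each selected cube contains exactly $2^{dN-1}=2^{\theta dM}$ selected cubes of the next stage. Dividing mass equally among them defines a probability measure $\nu$ on $F$ with
$$\nu(Q)\le2^{dM}\,2^{-\theta dn}\qquad(Q\in\mathcal D_n,\ n\ge0).$$

Let $t>0$ be such that $2^{-dn}\lesssim s_n^t$. The value $t=\alpha$ is allowed because $a_n\le1$. So is every $0<t<\dim K$, since otherwise $\liminf 2^{dn}s_n^t=0$ and the covers $\mathcal D_n$ would give $\dim K\le t$.

Let $U\subset F$ be a Borel set with more than one point, and let $Q\in\mathcal D_n$ be the smallest cube of the construction containing $U$. By (1), $\operatorname{diam}U\ge\delta s_n$. Hence, with constants that may depend on $N$ and $t$,
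$$\nu(U)\le\nu(Q)\lesssim s_n^{\theta t}\lesssim(\operatorname{diam}U)^{\theta t}.$$
Single points have $\nu$-measure zero. Summing this bound over any cover of $F$ gives $\dim F\ge\theta t$; this is the mass distribution principle [4, Chapter 4]. Finally, $\theta\to1$ as $N\to\infty$. ∎

This completes the proof of Theorem 1.

## 3. General odd kernels: proof of Theorem 2

The proofs of (2), (A) and (B) used only the oddness of $k$ and the bounds on $k$ and $Dk$, so they remain valid. To replace (C), we compare $K$ with the self-similar set and discard the directions in which the sums are already bounded. We use the telescoping bound
$$\sum_{j\ge0}(a_j-a_{j+i})\le i.\tag{6}$$

**Comparison with the self-similar set.** Each $x\in K$ can be written uniquely as $\sum_{i\ge0}(s_i-s_{i+1})\omega_i$ with digits $\omega_i\in\{0,1\}^d$. In these coordinates $\mu$ is the uniform product measure $\mathbb P$. By homogeneity,
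$$g_j(x)=\int_{\{\eta:\ \eta_0\ne\omega_j\}}k\Big(\sum_{i\ge0}\frac{s_{j+i}-s_{j+i+1}}{s_j}\,(\omega_{j+i}-\eta_i)\Big)\,d\mathbb P(\eta).$$
Define $g_j^*(x)$ by the same formula with every $s_n$ replaced by $\rho^n$, and put $G_n^*=\sum_{j<n}g_j^*$. Then $g_j^*=g_0^*\circ\sigma^j$, where $\sigma$ is the shift of digits.

The $g_j^*$ satisfy (A) and (B). Indeed, these are statements about digits, and their proofs did not use $a_n\to0$, so they apply to the ratios $\lambda_n\equiv\rho$.

We have
$$0\le\frac{s_{j+i}}{s_j}-\rho^i=\frac{s_{j+i}}{s_j}\Big(1-\Big(\frac{a_{j+i}}{a_j}\Big)^{1/\alpha}\Big)\lesssim2^{-i}\Big(1-\frac{a_{j+i}}{a_j}\Big).$$
Consider the arguments of $k$ in $g_j$ and in $g_j^*$. In a coordinate where $\eta_0$ and $\omega_j$ differ, they have the same sign and modulus at least $\delta$. So the segment joining them stays at distance at least $\delta$ from the origin, and the mean value inequality gives
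$$a_j|g_j-g_j^*|\lesssim\sum_{i\ge0}2^{-i}(a_j-a_{j+i}).$$
By (6), the right side is summable in $j$. By (2) and Dirichlet's test, it now suffices to show that $\sup_n|G_n^*|<\infty$ on a set of dimension $\dim K$.

**Discarding the bounded directions.** By (B), for $p\in\mathbb R^q$,
$$\varphi_n(p):=\max_{x\in K}\langle p,G_n^*(x)\rangle=\max_{x\in K}|\langle p,G_n^*(x)\rangle|.$$
Thus $\varphi_n$ is a seminorm, and $W=\{p:\sup_n\varphi_n(p)<\infty\}$ is a linear subspace. The component of $G_n^*$ in $W$ is uniformly bounded. Let $\Pi$ be the orthogonal projection onto $W^\perp$. The functions $\Pi g_j^*:K\to W^\perp$ satisfy (A) and (B) with the same constant $C$ as the $g_j^*$. By Lemma 2, it remains to verify (C) for $p\in W^\perp$.

Let $m<n$. Follow the first $m$ digits of a maximiser for $\varphi_m(p)$ by the digits of a maximiser for $\varphi_{n-m}(p)$. Evaluating $G_n^*$ at the resulting point and using (A) gives
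$$\varphi_n(p)\ge\varphi_m(p)-C|p|+\varphi_{n-m}(p)\ge\varphi_m(p)-C|p|.$$
The open sets $\{\varphi_m>4C\}$, $m\ge1$, cover the unit sphere of $W^\perp$. Choose a finite subcover, and take $L$ larger than all its indices. Then $\varphi_L(p)\ge3C|p|$ for every $p\in W^\perp$.

Given $P\in\mathcal D_n$ and $p\in W^\perp$, choose $v\in K\cap P$ such that $\sigma^nv$ is a maximiser for $\varphi_L(-p)$. Then
$$\Big\langle p,\sum_{n\le j<n+L}\Pi g_j^*(v)\Big\rangle=\langle p,G_L^*(\sigma^nv)\rangle\le-3C|p|,$$
which is (C). ∎

## 4. Prescribed values: proof of Theorem 3

Divide $k$ and $z$ by $C$, so that $C=1$, and put $T_n=\sum_{j<n}a_jg_j$. Run the selection in Lemma 2 with $p=T_n(x_Q)-z$, dropping requirement (3). The proof of (4) and the dimension estimate do not depend on the choice of $p$. By (2), it suffices to show that $T_n(x)\to z$ for each $x\in F$.

For $n=0,M,2M,\dots$, let $p_n$ be the vector $p$ of the selected cube $Q=Q_n(x)$. Let $v$ be the marked point of $Q_{n+M}(x)$, and let $h$ be as in (4). Then
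$$p_{n+M}-p_n-a_nh=\sum_{j<n}(a_j-a_n)\big(g_j(v)-g_j(x_Q)\big)+\sum_{n\le j<n+M}(a_j-a_n)g_j(v).$$
By (A), the right side has norm at most
$$e_n:=\sum_{j<n}2^{j-n}(a_j-a_n)+M(a_n-a_{n+M}),$$
and $\sum_ne_n<\infty$ by (6).

By (4),
$$|p_n+a_nh|^2\le|p_n|^2-2a_n|p_n|+a_n^2H^2.$$
If $|p_n|\le H^2a_n$, this is at most $(H^2a_n)^2$, as in (5). Otherwise it is at most $(|p_n|-a_n/2)^2$. We arrive at an alternative like the one in [2, Section 3]:
$$|p_{n+M}|\le H^2a_n+e_n\qquad\text{or}\qquad|p_{n+M}|\le|p_n|-\tfrac12a_n+e_n.$$

Since $(a_n)$ is monotone, $\sum_ia_{iM}=\infty$, so the first inequality holds infinitely often. If it holds at $m$, induction gives $|p_n|\le H^2a_m+\sum_{m\le j<n}e_j$ at every later stage $n$. Hence $p_n\to0$. Finally, for $n\le l<n+M$, (A) gives
$$|T_l(x)-z-p_n|\le\sum_{j<n}2^{j-n}a_j+Ma_n\le e_n+Ha_n\to0.$$
Thus $T_l(x)\to z$. ∎

The hypothesis $\sum a_n=\infty$ is necessary. If $\sum a_n<\infty$, then (2) and (A) show that the principal value exists everywhere on $K$ and is bounded by $C\sum a_n$.
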